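\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Perfect Matchings and Permutations That Pairwise Create a Cycle of Given Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A family of perfect matchings of $K_{2n}$ is $C_{2k}$-creating if the union of any two members contains a cycle of length $2k$.
We prove that such a family has at most $\binom{2n-1}{n}$ members, for every $k\ge 2$. Hence the largest size is $2^{\Theta(n)}$
for every fixed $k$. For odd $k$, the earlier upper bounds were of the form $n^{\Omega(n)}$. We also treat sets of lengths and
residue classes of lengths. A recursive construction raises the lower bound in K\"orner's problem on reversing permutations
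from about $1.515^n$ to about $1.587^n$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Two permutations $\pi,\sigma\in S_n$ are \emph{reversing} if $\sigma^{-1}\pi$ has a cycle of length two.
K\"orner conjectured that a pairwise reversing family has at most $C^n$ members for an absolute constant $C$,
see \cite[Conjecture 4]{Ellis}. F\"uredi, Kantor, Monti and Sinaimeri \cite{FKMS} constructed families of size about $1.515^n$,
and Cibulka \cite{Cibulka} proved the upper bound $n^{n/2+o(n)}$. Lindzey \cite{Lindzey} recently proved the conjecture.
He showed that a family in which every quotient $\sigma^{-1}\pi$, $\sigma\ne\pi$, has a cycle of even length has at most $2^{n-1}$ members.

The same question can be asked for cycles of any length $k$, and for perfect matchings of a complete graph in place of permutations.
Let $M(n,k)$ be the largest number of perfect matchings of $K_{2n}$ such that the union of any two contains a cycle of length $2k$.
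Families of this kind arise in the work on cycle-creating Hamilton paths of Cohen, Fachini and K\"orner \cite{CFK},
Solt\'esz \cite{Soltesz}, Harcos and Solt\'esz \cite{HS}, and Byrne and Tait \cite{BT}. These papers use dense graphs without
a cycle of length $2k$, and the resulting upper bounds have the form $n^{c_kn+o(n)}$ with $c_k>0$. The known constructions are
only exponential. This left open whether $M(n,k)$ grows faster than exponentially. For even $k$, Lindzey's theorem and a random
bipartition show that it does not. For odd $k$ his theorem gives no information, and we know of no published exponential bound,
even for permutations and $k=3$.

In this paper we settle the question for all $k$ by proving $M(n,k)\le\binom{2n-1}{n}$ (Theorem \ref{main}).
We also show that, for every $m\ge2$, a family of more than $m^{Cn}$ permutations contains two members whose quotient has all its
cycle lengths congruent to $1$ modulo $m$. This is best possible apart from the absolute constant $C$.
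In the other direction, we construct $2^{\lfloor (2n-1)/3\rfloor}$ pairwise reversing permutations.
We determine the order of growth in the exponent, but not the exact exponential rates.

\section{Notations}

We write $[n]=\{1,\dots,n\}$. Let $A$ and $B$ be perfect matchings on the vertex set $[2n]$. Their union, taken as a multigraph,
consists of disjoint cycles whose edges alternate between $A$ and $B$. A common edge counts as a cycle of length two.
The \emph{type} $\lambda(A,B)$ is the multiset that has one element $j$ for each cycle of length $2j$.
In particular, $\lambda(A,A)$ consists of $n$ ones.

Let $L\subseteq\{2,3,\dots\}$. An \emph{$(n,L)$ family} is a set of perfect matchings on $[2n]$ such that $\lambda(A,B)$ contains an
element of $L$ for all distinct members $A,B$. The largest size of an $(n,L)$ family is $M(n,L)$.

We identify $\pi\in S_n$ with the matching whose edges are $\{i,n+\pi(i)\}$, $i\in[n]$. Then $\lambda(\pi,\sigma)$ is the cycle type
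of $\sigma^{-1}\pi$. The largest size of an $(n,L)$ family of permutations is $R(n,L)$, so that
\[R(n,L)\le M(n,L).\]
Both numbers are $1$ for $n=0$. When $L=\{k\}$ we write $k$ for $L$. Thus K\"orner's problem concerns $R(n,2)$.
Lower bounds are given in Sec.~\ref{sec-const} and upper bounds in Sec.~\ref{sec-bounds}.

\section{Constructions}\label{sec-const}

We begin with a standard product construction and then give two recursions.

\subsection{An explicit construction}

Place an $(n,L)$ family and an $(n',L)$ family on disjoint vertex sets, and take all unions of one member from each.
Two different unions differ on at least one of the vertex sets, and they create a required cycle there. Hence
\begin{equation}\label{prod}
M(n+n',L)\ge M(n,L)\,M(n',L),
\end{equation}
and the same holds for $R$. If $L$ contains $2,3,\dots,g$, then all of $S_g$ is a $(g,L)$ family.
Since $g!\ge g^{g/2}$, and $\lfloor n/g\rfloor\ge n/(2g)$ for $n\ge g$, this proves our first bound.

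\begin{theorem}\label{blocks}
If $n\ge g\ge2$ and $\{2,3,\dots,g\}\subseteq L$, then
\[R(n,L)\ge (g!)^{\lfloor n/g\rfloor}\ge g^{n/4}.\]
\end{theorem}

\begin{example}\label{p1f}
If $k$ or $2k-1$ is prime, then $K_{2k}$ has $2k-1$ perfect matchings any two of which form a Hamilton cycle, see \cite{Wallis}.
For such $k$, (\ref{prod}) gives $M(n,k)\ge(2k-1)^{\lfloor n/k\rfloor}$.
\end{example}

\subsection{First recursive construction}

Let $d\le N\le n$, and let $g:[d]\to[N]$ be an injection. Let $e_g$ be the increasing bijection from $[n-d]$ onto
$[n]\setminus g([d])$. For $\pi\in S_{n-d}$ put
\[\varphi_g(\pi)=\bigl(g(1),\dots,g(d),e_g(\pi(1)),\dots,e_g(\pi(n-d))\bigr)\in S_n.\]
For $d=1$, this operation of adding a prefix and relabelling the other entries was used by Kl{\o}ve, Lin, Tsai and Tzeng \cite{KLTT}
to construct codes in the Chebyshev metric.

We say that two injections $g,h:[d]\to[N]$ \emph{close a $k$-cycle} if there are distinct $i_1,\dots,i_k\in[d]$ with
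$g(i_t)=h(i_{t+1})$ for all $t$, the indices being taken modulo $k$.

\begin{theorem}\label{prefix}
Let $k\ge2$, and let $G$ be a set of injections $[d]\to[N]$ any two of which close a $k$-cycle. Then, for $n\ge N$,
\[R(n,k)\ge |G|\,R(n-d,k).\]
\end{theorem}
Proof.
Let $F$ be an $(n-d,k)$ family of permutations. Consider $\varphi_g(\pi)$ and $\varphi_h(\sigma)$, where $(g,\pi)$ and $(h,\sigma)$
are distinct elements of $G\times F$, and put $\tau=\varphi_h(\sigma)^{-1}\varphi_g(\pi)$.
If $g\ne h$, then $(i_1,\dots,i_k)$ is a cycle of $\tau$.
If $g=h$, then $\tau(d+i)=d+\sigma^{-1}\pi(i)$ for all $i\in[n-d]$, and $\sigma^{-1}\pi$ has a $k$-cycle.
In both cases $\tau$ has a $k$-cycle. In particular, the $|G||F|$ permutations are distinct.
\medskip

We now construct a suitable set $G$. Let $p$ be the smallest prime factor of $k$. Choose
\[a,b_1,\dots,b_{k-1}\in\{0,1,\dots,p-1\}\subseteq\mathbb Z_k,\]
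and let $b_0=-(b_1+\dots+b_{k-1})\in\mathbb Z_k$. Each of the $p^k$ choices gives a permutation of $\mathbb Z_k\times\mathbb Z_k$,
\[g_{a,b}(i,j)=(i+a,\ j+b_i).\]
Let
\[D=\{(i,j)\mid i\ne0\}\cup\{(0,0)\}.\]
This set has $k^2-k+1$ elements.

\begin{lemma}\label{gadget}
If $(a,b)\ne(a',b')$, then $g_{a',b'}^{-1}\,g_{a,b}$ has a $k$-cycle contained in $D$.
\end{lemma}
Proof.
Call this permutation $\tau$, and let $\delta=a-a'$. Then
\[\tau(i,j)=(i+\delta,\ j+b_i-b'_{i+\delta}).\]
By the choice of $p$, the difference of two distinct elements of $\{0,\dots,p-1\}$ is a unit of $\mathbb Z_k$.

Suppose that $\delta=0$. Then $b_i\ne b'_i$ for some $i\ne0$, and $b_i-b'_i$ is a unit. So $\{i\}\times\mathbb Z_k$ is a cycle of $\tau$,
and it lies in $D$.

Suppose that $\delta\ne0$. Then $\delta$ is a unit, so the first coordinates of the points $\tau^t(0,0)$, $0\le t<k$, run through
$\mathbb Z_k$ exactly once. It follows that these $k$ points are distinct, that they lie in $D$, and that
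\[\tau^k(0,0)=\Bigl(0,\ \sum_i b_i-\sum_i b'_i\Bigr)=(0,0).\]
They form the required cycle.
\medskip

Number the points of $\mathbb Z_k\times\mathbb Z_k$ so that those of $D$ come first, and let $G$ consist of the restrictions of the
$g_{a,b}$ to $D$. By Lemma \ref{gadget}, these $p^k$ restrictions are distinct and any two close a $k$-cycle.
Theorem \ref{prefix} gives
\begin{equation}\label{rec}
R(n,k)\ge p^k\,R(n-k^2+k-1,k)\quad\mbox{for }n\ge k^2.
\end{equation}
We can apply (\ref{rec}) $t$ times provided that $n-t(k^2-k+1)\ge k-1$. This proves the next theorem.

\begin{theorem}\label{lower}
Let $n\ge k\ge2$, and let $p$ be the smallest prime factor of $k$. Then
\[R(n,k)\ge p^{\,k\lfloor (n-k+1)/(k^2-k+1)\rfloor}.\]
\end{theorem}

\begin{example}
For $k=2$ the four prefixes are
\[(1,2,3),\quad(2,1,4),\quad(3,4,1),\quad(4,3,2).\]
Any two of them have two positions in which the same two symbols appear in opposite orders. They use four symbols but only three positions,
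and the unused symbol is passed on to the next step. Thus $R(n,2)\ge4R(n-3,2)$ for $n\ge4$.
\end{example}

Starting from $R(1,2)=1$ and $R(3,2)\ge R(2,2)=2$, we obtain a bound for K\"orner's problem with rate $4^{1/3}=1.587\ldots$.

\begin{corollary}
For every $n\ge1$ there are $2^{\lfloor(2n-1)/3\rfloor}$ pairwise reversing permutations in $S_n$.
\end{corollary}

\subsection{Second recursive construction}

For $k=2$ and general matchings there is a better set of prefixes. Let $n\ge4$, and identify seven of the $2n$ vertices with the
nonzero vectors of $\mathbb F_2^3$. For each nonzero vector $v$, let $A_v$ consist of the three edges $\{x,x+v\}$ with $x\notin\{0,v\}$.
If $u\ne v$, then the four vectors outside the span of $u$ and $v$ form a cycle of length four in $A_u\cup A_v$.

Complete each $A_v$ by every member of a largest $(n-3,2)$ family on the $2n-6$ vertices that $A_v$ does not cover.
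Two of the resulting matchings create a cycle of length four, either in their prefixes or, if the prefixes are equal, in their completions.

\begin{theorem}\label{seven}
For $n\ge4$ we have $M(n,2)\ge7M(n-3,2)$. Hence, for all $n\ge1$,
\[M(n,2)\ge7^{\lfloor(n-1)/3\rfloor}.\]
\end{theorem}

\section{Upper bounds on $M(n,L)$}\label{sec-bounds}

\subsection{Bounds for a single length}

We use the rank argument of Haemers \cite{Haemers} in the following form.

\begin{lemma}\label{rank}
Let $\mathbb K$ be a field, and let $q_1,q_2,\ldots\in\mathbb K$ satisfy $q_1\ne0$ and $q_j=0$ for all $j\in L$.
Suppose that every perfect matching $A$ on $[2n]$ is assigned vectors $u_A,v_A\in\mathbb K^r$ such that, for all $A$ and $B$,
\[\sum_{i=1}^r u_A(i)\,v_B(i)=\prod_{j\in\lambda(A,B)}q_j.\]
Then $M(n,L)\le r$.
\end{lemma}
Proof.
Let $F$ be an $(n,L)$ family. The displayed numbers, for $A,B\in F$, form a matrix of rank at most $r$.
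This matrix is $q_1^n$ times the identity matrix. Hence $|F|\le r$.
\medskip

The coordinates of our vectors will be colourings of the vertices. Rank bounds for the matrix that records whether two matchings
form a Hamilton cycle go back to Raz and Spieker \cite{RS}, and factorizations through vertex cuts were used for connectivity
problems by Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}. Here the colourings receive weights, chosen so that the
contributions of a cycle of the prescribed length cancel.

\begin{theorem}\label{main}
For all $n\ge1$ and $k\ge2$,
\[M(n,k)\le\binom{2n-1}{n}.\]
\end{theorem}
Proof.
Let $\theta=\pi/(2k)$ and $z=\sqrt{-1}\,\tan\theta$. We say that $x\in\{1,-1\}^{2n}$ \emph{splits} $A$ if $x_a=-x_b$ for every edge
$\{a,b\}$ of $A$. Let $e_B(x)$ be the number of edges $\{a,b\}$ of $B$ with $x_a=x_b$, and put
\[K(A,B)=\sum_{x\text{ splits }A}z^{e_B(x)}.\]

This sum is a product with one factor for each cycle of $A\cup B$. Consider a cycle with vertices $a_1,b_1,\dots,a_j,b_j$, where
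$\{a_t,b_t\}\in A$ and $\{b_t,a_{t+1}\}\in B$, the indices being taken modulo $j$. The signs $y_t=x_{a_t}$ are arbitrary, and they
determine $x_{b_t}=-y_t$. The edge $\{b_t,a_{t+1}\}$ is counted by $e_B(x)$ exactly when $y_t\ne y_{t+1}$.
The factor of this cycle is therefore
\[q_j={\rm tr}\begin{pmatrix}1&z\\ z&1\end{pmatrix}^{j}=(1+z)^j+(1-z)^j=\frac{2\cos(j\theta)}{(\cos\theta)^j}.\]
Thus $K(A,B)=\prod_{j\in\lambda(A,B)}q_j$, where $q_1=2$ and $q_k=0$.

A vector that splits $A$ has exactly $n$ entries equal to $-1$, and $x$ and $-x$ contribute equally to $K(A,B)$.
Let $X$ be the set of vectors with $x_1=1$ and exactly $n$ entries equal to $-1$. For $x\in X$, let $u_A(x)=2$ if $x$ splits $A$,
let $u_A(x)=0$ otherwise, and let $v_B(x)=z^{e_B(x)}$. Then
\[K(A,B)=\sum_{x\in X}u_A(x)\,v_B(x).\]
Since $|X|=\binom{2n-1}{n}$, the theorem follows from Lemma \ref{rank}.
\medskip

Theorems \ref{lower} and \ref{main} together answer the question raised in Sec.~\ref{sec-intro}.

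\begin{corollary}\label{order}
For every fixed $k\ge2$, both $R(n,k)$ and $M(n,k)$ are $2^{\Theta(n)}$.
\end{corollary}

For even $k$, Lindzey's theorem gives $R(n,k)\le2^{n-1}$. A uniformly random balanced sign vector splits a given matching with
probability $2^n/\binom{2n}{n}$, so his theorem also implies the bound of Theorem \ref{main} for even $k$.
We can improve this exponentially. The proof uses the orthogonality argument of Lov\'asz \cite{Lovasz}.

\begin{theorem}\label{even}
If $k$ is even, then
\[M(n,k)\le\bigl(1+2^{1-1/k}\bigr)^n.\]
\end{theorem}
Proof.
Let $t=2^{-1/k}$. We define a real vector $u_A$ whose coordinates are the ordered pairs $(X,Y)$ of disjoint subsets of $[2n]$.
If $A$ matches $X$ onto $Y$, let $u_A(X,Y)=\pm t^{|X|/2}$, where the sign is that of the resulting bijection $X\to Y$ with respect to
the increasing orders of $X$ and $Y$. Otherwise let $u_A(X,Y)=0$. In particular $u_A(\emptyset,\emptyset)=1$.

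Both $A$ and $B$ match $X$ onto $Y$ exactly when $X\cup Y$ is the vertex set of a union of cycles of $A\cup B$, and each of these cycles
alternates between $X$ and $Y$. There are two ways to alternate on each cycle. The product of the two signs is the sign of the
permutation of $X$ obtained by following $A$ and then $B$. A cycle of length $2j$ gives a $j$-cycle of this permutation. Hence
\[\langle u_A,u_B\rangle=\prod_{j\in\lambda(A,B)}\bigl(1+2(-1)^{j-1}t^j\bigr).\]
The factor for $j=k$ is zero. So the vectors $u_A$ of an $(n,k)$ family $F$ are pairwise orthogonal, and each has squared norm $(1+2t)^n$.
Bessel's inequality, applied to the unit vector in the coordinate $(\emptyset,\emptyset)$, gives $|F|(1+2t)^{-n}\le1$.
\medskip

\subsection{General bounds}

To handle several lengths at once we use more than two colours. For permutations, the product formula in the next proof is the
classical formula for the trace of a permutation times a diagonal operator on a tensor power.

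\begin{lemma}\label{power}
Let $\alpha_1,\dots,\alpha_d$ be elements of a field, not necessarily distinct, and let $q_j=\alpha_1^j+\dots+\alpha_d^j$.
If $q_1\ne0$ and $q_j=0$ for all $j\in L$, then $M(n,L)\le d^{2n}$.
\end{lemma}
Proof.
The coordinates are the maps $f:[2n]\to[d]$. If $f$ is constant on every edge $e$ of $A$, with value $f(e)$, put
\[u_A(f)=1,\qquad v_A(f)=\prod_{e\in A}\alpha_{f(e)}.\]
Otherwise put $u_A(f)=v_A(f)=0$. A map $f$ is constant on all edges of $A$ and $B$ exactly when it is constant on every cycle
of $A\cup B$. A cycle of length $2j$ with colour $i$ contains $j$ edges of $B$, and so it contributes the factor $\alpha_i^j$. Therefore
\[\sum_f u_A(f)\,v_B(f)=\prod_{j\in\lambda(A,B)}q_j,\]
and Lemma \ref{rank} applies.
\medskip

\begin{example}
Let $k\ge3$ be odd. Take $\alpha_1=1$ and $\alpha_2=\omega$, where $\omega$ has order $k$ in a field of characteristic two.
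Then $q_j=0$ exactly when $k$ divides $j$. Hence $M(n,\{k,2k,3k,\dots\})\le4^n$. In particular, for an odd prime $p$,
any set of more than $4^n$ permutations in $S_n$ contains distinct $\pi,\sigma$ such that the order of $\sigma^{-1}\pi$ is prime to $p$.
\end{example}

\begin{theorem}\label{sets}
If $|L|=s$, then
\[M(n,L)\le(2s+2)^{2n}.\]
For $L=\{2,3,\dots,g\}$ we have $M(n,L)\le g^{2n}$.
\end{theorem}
Proof.
Let $J=L\cup\{1\}$, and define $\Phi:\mathbb C^{s+1}\to\mathbb C^J$ by
\[\Phi(\alpha)=\Bigl(\sum_{i=1}^{s+1}\alpha_i^j\Bigr)_{j\in J}.\]
The Jacobian $\det(j\alpha_i^{j-1})$ is a nonzero polynomial, because the terms of its expansion are nonzero multiples of distinct monomials.
So $\Phi$ is dominant, and its image contains a nonempty Zariski open set $U$. Let $e\in\mathbb C^J$ have coordinate $1$ at $j=1$
and $0$ elsewhere. The nonempty Zariski open sets $U$ and $e-U$ intersect, and hence $e=\Phi(\alpha)+\Phi(\beta)$ for some $\alpha$ and $\beta$.
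The $2s+2$ entries of $\alpha$ and $\beta$ satisfy the conditions of Lemma \ref{power}.

For the second statement, choose $\alpha_1,\dots,\alpha_g\in\mathbb C$ whose elementary symmetric functions are $e_i=1/i!$, $0\le i\le g$.
Newton's identities state that
\[ie_i=\sum_{j=1}^i(-1)^{j-1}e_{i-j}\,q_j\quad\mbox{for }1\le i\le g.\]
Since $ie_i=e_{i-1}$, they give $q_1=1$ and then, by induction, $q_2=\dots=q_g=0$. Now apply Lemma \ref{power} with $d=g$.
\medskip

Remark. By Theorem \ref{blocks} with $g=s+1$, the largest value of $\log M(n,L)$ over all sets $L$ of size $s$ has order $n\log(s+1)$,
uniformly for $1\le s<n$.
\medskip

Finally we consider residue classes. For $m\ge2$ let
\[L_m=\{j\ge2\mid j\not\equiv1\pmod m\}.\]
Lindzey's theorem concerns $R(n,L_2)$. We need Linnik's theorem \cite{Linnik}: there is an absolute constant $c$ such that
for every $m\ge2$ some prime $\ell\equiv1\pmod m$ satisfies $\ell\le m^c$.

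\begin{theorem}\label{mod}
There is an absolute constant $C$ such that, for $n\ge m\ge2$,
\[m^{n/4}\le R(n,L_m)\le M(n,L_m)\le m^{Cn}.\]
The last inequality holds for all $n\ge1$.
\end{theorem}
Proof.
The set $L_m$ contains $2,3,\dots,m$, so the lower bound follows from Theorem \ref{blocks}.

Let $\ell\le m^c$ be a prime with $\ell\equiv1\pmod m$, and let $\omega\in\mathbb F_\ell$ have order $m$.
For $0\le i<m$, let $c_i\in[\ell-1]$ be the integer that represents $\omega^{-i}$. Form a list in which $\omega^i$ occurs $c_i$ times.
Its length is $d\le m\ell\le m^{c+1}$. Its power sums in $\mathbb F_\ell$ are
\[q_j=\sum_{i=0}^{m-1}\omega^{i(j-1)}=\left\{\begin{array}{ll}m&\mbox{if }j\equiv1\pmod m,\\ 0&\mbox{otherwise.}\end{array}\right.\]
Since $m<\ell$, we have $q_1\ne0$. Lemma \ref{power} gives the upper bound with $C=2c+2$.
\medskip

\subsection{Table of bounds on the growth rates}

By (\ref{prod}), Fekete's lemma and Theorem \ref{main}, the limits
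\[\rho_k=\lim_{n\to\infty}R(n,k)^{1/n}\quad\mbox{and}\quad\mu_k=\lim_{n\to\infty}M(n,k)^{1/n}\]
exist, and $1<\rho_k\le\mu_k\le4$ by Theorems \ref{lower} and \ref{main}. Table \ref{tab} lists bounds for small $k$.

The lower bounds on $\rho_k$ come from Theorem \ref{lower}. The lower bound on $\mu_2$ comes from Theorem \ref{seven}, and the other
lower bounds on $\mu_k$ come from Example \ref{p1f}. The two entries marked $*$ are due to Lindzey \cite{Lindzey}. The remaining
upper bounds come from Theorem \ref{main} for odd $k$ and from Theorem \ref{even} for even $k$.

\begin{table}[htb]
\caption{Bounds on $\rho_k$ and $\mu_k$.\label{tab}}
\[\begin{array}{c|cc|cc}
k&\rho_k\ge&\rho_k\le&\mu_k\ge&\mu_k\le\\ \hline
2&1.587&2^*&1.912&2.415\\
3&1.601&4&1.709&4\\
4&1.237&2^*&1.626&2.682\\
5&1.466&4&1.551&4\\ \hline
\end{array}\]
\end{table}

\section{Conclusion}

For every fixed $k\ge2$, the largest family of perfect matchings that pairwise create a cycle of length $2k$ has exponential size,
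with rate at most $4$ independently of $k$. The same holds for permutations whose quotients contain a $k$-cycle.
For the length sets $\{2,\dots,g\}$ and $L_m$, our bounds determine the logarithm of the largest size up to an absolute constant factor.
The exact rates remain open. In particular, the rate in K\"orner's problem is now known to lie between $4^{1/3}$ and $2$.

\end{document}
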